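\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Stratum}[1]{\mathcal{Q}\left(#1\right)}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Lyapunov exponents and a zero of large multiplicity]
{An elementary bound for Lyapunov exponents of quadratic differentials
with a zero of large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Fougeron's upper bound for the sum of the
  positive Lyapunov exponents of a Teichm\"uller curve in a stratum of
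  quadratic differentials. It consists in applying the mean value
  inequality to one holomorphic function on a Teichm\"uller disk, and
  it needs neither a compactification nor a formula for the sum of the
  exponents. In genus $g$, with a zero of order $m$, it gives the
  sharper bound $2g^2/(m+2)$ for every ergodic $\SL(2,\R)$-invariant
  probability measure.
\end{abstract}

\maketitle

\section{Introduction.}

The Lyapunov exponents of the Hodge bundle govern the growth in
homology of long leaves on a flat surface (see the survey \cite{Z}).
They are rarely known individually, but Kontsevich \cite{K} and Forni
\cite{Forni} expressed their sum as a curvature integral, which on a
Teichm\"uller curve is the normalized degree of a vector bundle.
Chen and M\"oller \cite{CM} and Yu and Zuo \cite{YZ1}, \cite{YZ2}
computed or bounded this degree in many cases by algebraic geometry.

Grivaux and Hubert conjectured that the exponents of a quadratic
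differential must be small when it has many poles. As explained in
\cite{Fou}, this fails in general. However, the sum $L^+$ of the
positive exponents equals $2/(n+2)$ in the genus one strata
$\Stratum{n,-1^n}$ (\cite{CM}, Theorem 8.1), and Fougeron \cite{Fou}
proved that
\begin{equation}\label{fougeron}
  L^+(\mathcal C)\leq \frac{(3g-1)g}{m_1+2}
\end{equation}
for all Teichm\"uller curves $\mathcal C$ in a genus $g$ stratum
$\Stratum{m_1,\dots,m_k,-1^p}$ whose largest zero has order
$m_1\geq 2g$. Rafi and Zorich \cite{RZ} have recently used this bound
to find the asymptotics of Masur--Veech volumes of strata with many
poles.

Fougeron's proof takes place on a stable model of the family of curves
over $\mathcal C$. It starts from the Chen--M\"oller refinement of the
degree formula, and removes the poles and then the zeros from a divisor
one at a time, following degrees of direct images through long exact
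sequences. We give a proof which starts from the definition of the
exponents and uses none of these tools. It also yields more.

\begin{theorem*}
  Let $\mu$ be an ergodic $\SL(2,\R)$-invariant probability measure on
  a stratum $\Stratum{m_1,\dots,m_k,-1^p}$ of genus $g\geq1$, where
  $m_1\geq\dots\geq m_k\geq 1$. Then
  $$ L^+(\mu)\leq\frac{2g^2}{m_1+2}\leq\frac{(3g-1)g}{m_1+2}. $$
  In particular \eqref{fougeron} holds for all Teichm\"uller curves in
  the stratum, whatever the value of $m_1$.
\end{theorem*}

In \cite{Fou}, the bound is carried over to orbit closures containing a
square-tiled surface, by equidistribution and continuity of the
exponents. That step and that hypothesis are no longer needed.

\begin{corollary*}
  The $\SL(2,\R)$-orbit closure $\mathcal N$ of any surface in such a
  stratum satisfies $L^+(\mathcal N)\leq 2g^2/(m_1+2)$.
\end{corollary*}

The idea is to divide a determinant of Taylor coefficients of
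holomorphic $1$-forms at the zero by a determinant of their periods.
The quotient is a nonzero holomorphic function on a Teichm\"uller disk.
At distance $s$ along a typical ray, the denominator is at least
$e^{L^+s+o(s)}$, and by Cauchy's estimate the numerator is at most
$e^{2g^2s/(m_1+2)+o(s)}$. The mean value inequality prevents the
quotient from decaying exponentially, and the bound follows.

Several ingredients come from earlier work. Weierstrass gaps are
central in \cite{YZ1}, \cite{YZ2} and \cite{Fou}, and Clifford's
theorem is used to control them in \cite{YZ2}. Averaging over large
circles in a Teichm\"uller disk is the starting point of \cite{K} and
\cite{Forni}. Estimating Lyapunov exponents by subharmonicity is
Herman's method \cite{H}, and the factors $(\sigma+\sigma^{-1})/2$ of
Lemma~\ref{periods} are those of the Herman--Avila--Bochi formula
\cite{AB}, \cite{S}.

\section{Background material.}

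\subsection*{Strata.}
A point of $\Stratum{m_1,\dots,m_k,-1^p}$ is a pair $S=(X,q)$, where
$X$ is a compact Riemann surface and $q$ is a quadratic differential
with zeros of orders $m_1,\dots,m_k$ and $p$ simple poles. We call
these zeros and poles singularities. Elsewhere there are flat
coordinates $w$ with $q=dw^2$, unique up to $w\mapsto\pm w+c$. At a
singularity of order $m$ there is a coordinate $z$ in which
$$ w=z^{\alpha},\qquad \alpha=\frac{m+2}{2}, $$
so the metric $|q|$ is a cone of angle $2\pi\alpha$, with distance
$|z|^\alpha$ to the apex.

Let $\ell(S)$ be the length of the shortest saddle connection, that is,
of the shortest geodesic segment joining two singularities, possibly
equal. The open ball of radius $\ell(S)/2$ about a singularity is an
embedded cone. Indeed a growing cone stays embedded until its boundary
meets a singularity or touches itself, and either event produces a
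saddle connection of length at most twice the radius.

The group $\SL(2,\R)$ acts linearly on flat coordinates. We write
$r_\theta$ for the rotation by $\theta$ and
$a_s=\operatorname{diag}(e^s,e^{-s})$. Clearly
\begin{equation}\label{lipschitz}
  \ell(r_\theta S)=\ell(S),\qquad
  |\log\ell(a_sS)-\log\ell(S)|\leq |s|.
\end{equation}

\subsection*{Hodge norm and exponents.}
On $H^1(X,\C)$ consider the Hermitian form
$(\omega,\eta)=\frac i2\int_X\omega\wedge\overline\eta$. It depends only
on the oriented topological surface, and it is positive definite on the
space $\Omega(X)$ of holomorphic $1$-forms. The Hodge norm on
$H^1(X,\R)$ is given by $\|\operatorname{Re}\omega\|^2=(\omega,\omega)$
for $\omega\in\Omega(X)$.

The surfaces $S$ and $a_sS$ have the same underlying topological
surface, so they define two Hodge norms on $H^1(X,\R)$. The identity
map from the first to the second is symplectic, and has singular values
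$\sigma_1^{\pm1},\dots,\sigma_g^{\pm1}$ with $\sigma_j\geq1$. Put
$$\Pi_s(S)=\sigma_1\cdots\sigma_g\geq1.$$
Let $\mu$ be an ergodic $\SL(2,\R)$-invariant probability measure; it is
then ergodic for the flow $a_s$, by Moore's theorem. The sum $L^+(\mu)$
of its positive exponents is defined, through Oseledets' theorem, by
\begin{equation}\label{oseledets}
  \lim_{s\to\infty}\frac1s\log\Pi_s(S)=L^+(\mu)
  \qquad\text{for $\mu$-almost every $S$.}
\end{equation}
A Teichm\"uller curve $\mathcal C$ is the projection of an orbit
$\SL(2,\R)/\Gamma$ with $\Gamma$ a lattice, and $L^+(\mathcal C)$ is
$L^+(\mu)$ for the Haar measure on this orbit.

We will also use that
\begin{equation}\label{recurrence}
  \lim_{s\to\infty}\frac1s\log\ell(a_sS)=0
  \qquad\text{for $\mu$-almost every $S$.}
\end{equation}
By \eqref{lipschitz} it suffices to consider integer times. The limit
exists by Birkhoff's theorem for the bounded function
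$\log\ell\circ a_1-\log\ell$, and it is zero by Poincar\'e recurrence.

\subsection*{Teichm\"uller disks.}
Fix $S=(X,q)$. For $t$ in the unit disk $\D$, let $S_t=(X_t,q_t)$ be the
surface obtained by replacing each flat coordinate $w$ by
$w_t=w+t\overline w$. The matrix $a_sr_\theta$ sends $w$ to
\begin{equation}\label{disk}
  e^{i\theta}\cosh(s)\,w_t,\qquad\text{where } t=e^{-2i\theta}\tanh s.
\end{equation}
So for this $t$, the surface $a_sr_\theta S$ is $S_t$ rotated and
dilated by $\cosh s$.

At a singularity where $w=z^\alpha$ we have $w_t=z_t^\alpha$, with
$$ z_t=z\left(1+t\,(\overline z/|z|)^{2\alpha}\right)^{1/\alpha} $$
(principal branch; $2\alpha$ is an integer). The map $z\mapsto z_t$ is
the lift of $w\mapsto w_t$ to the cone, so $z_t$ is a coordinate on
$X_t$. The charts $(t,w_t)$ and $(t,z_t)$ on $\D\times X$ have
holomorphic transition maps, namely
$w_t\mapsto\pm w_t+c+t\overline c$ and $z_t\mapsto z_t^\alpha$. Thus the
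$X_t$ form a holomorphic family of compact Riemann surfaces.

We use the classical fact that in such a family, locally in $t$, the
spaces $\Omega(X_t)$ have a basis depending holomorphically on $t$
(\cite{B}; see also \cite{V}, Chapter 10). This means that its elements
are given in the charts by $f(t,w_t)\,dw_t$ or $f(t,z_t)\,dz_t$ with $f$
holomorphic in both variables. Their Taylor coefficients in $z_t$ are
then holomorphic in $t$. So are their classes in $H^1(X,\C)$, as one
sees by integrating along fixed loops avoiding the singularities.

\section{Lyapunov exponents}

Fix a surface $S=(X,q)$ in the stratum and a zero $P$ of order $m_1$,
and let $\alpha=(m_1+2)/2$. We expand $\omega\in\Omega(X_t)$ at $P$ as
$$\omega=\sum_{n\geq1}c_n(\omega)\,z_t^{\,n-1}dz_t.$$
By Gaussian elimination, $\Omega(X)$ has a basis whose elements vanish
at $P$ to distinct orders $n_1-1<\dots<n_g-1$. The $n_j$ are the
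Weierstrass gaps of $X$ at $P$; we keep them fixed as $t$ varies. Put
$$ N=n_1+\dots+n_g,\qquad \kappa=\frac N\alpha=\frac{2N}{m_1+2}. $$
A nonzero holomorphic $1$-form has $2g-2$ zeros, so $n_g\leq2g-1$ and
$2N\leq(3g-1)g$, which is enough for \eqref{fougeron}. For the sharper
constant, apply Clifford's inequality $h^0(D)\leq1+\frac12\deg D$, valid
for effective special divisors, to $K_X-(n_j-1)P$. It reads
$g-j+1\leq g-(n_j-1)/2$, that is $n_j\leq2j-1$. Hence
\begin{equation}\label{gaps}
  N\leq g^2.
\end{equation}

Fix an orthonormal basis $\eta_1,\dots,\eta_g$ of $\Omega(X)$. For
$t\in\D$ and any basis $\omega_1,\dots,\omega_g$ of $\Omega(X_t)$, set
$$
h(t)=\frac{\det\big(c_{n_k}(\omega_j)\big)_{1\leq j,k\leq g}}
          {\det\big((\omega_j,\eta_k)\big)_{1\leq j,k\leq g}}.
$$
We estimate the denominator and the numerator in turn.

\begin{lemma}\label{periods}
  If $t=e^{-2i\theta}\tanh s$ and the basis $(\omega_j)$ is orthonormal,
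  then
  $$\left|\det\big((\omega_j,\eta_k)\big)\right|
    \geq 2^{-g}\,\Pi_s(r_\theta S).$$
\end{lemma}

\begin{proof}
  The real and imaginary parts of an orthonormal basis of $\Omega(X)$,
  or of $\Omega(X_t)$, form a symplectic basis of $H^1(X,\R)$ which is
  orthonormal for the corresponding Hodge norm. The two bases obtained
  from $(\eta_j)$ and $(\omega_j)$ thus differ by a matrix in
  $\mathrm{Sp}(2g,\R)$. By the Cartan decomposition, this matrix has the
  form
  $$U\operatorname{diag}(\sigma_1^{-1},\dots,\sigma_g^{-1},
    \sigma_1,\dots,\sigma_g)\,U',
    \qquad U,U'\in\mathrm U(g),\quad\sigma_j\geq1.$$
  Unitary changes of $(\eta_j)$ and $(\omega_j)$ do not affect the
  modulus of the determinant. So we may assume that, in cohomology,
  $$\eta_j=u_j+iv_j,\qquad\omega_j=\sigma_j^{-1}u_j+i\sigma_jv_j,$$
  with $(u_j,v_j)$ a real symplectic basis. Then
  $(\omega_j,\eta_k)=\delta_{jk}(\sigma_j+\sigma_j^{-1})/2$, and the
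  determinant is at least $2^{-g}\sigma_1\cdots\sigma_g$. Finally, $X$
  and $X_t$ are the Riemann surfaces underlying $r_\theta S$ and
  $a_sr_\theta S$, so $\sigma_1\cdots\sigma_g=\Pi_s(r_\theta S)$.
\end{proof}

\begin{lemma}\label{taylor}
  There is a constant $C_0$, independent of $t$, such that for any
  orthonormal basis $(\omega_j)$ of $\Omega(X_t)$,
  $$\left|\det\big(c_{n_k}(\omega_j)\big)\right|
    \leq C_0\,\ell(S_t)^{-\kappa}.$$
\end{lemma}

\begin{proof}
  The ball of radius $\ell(S_t)/2$ about $P$ in $S_t$ is an embedded
  cone. So $z_t$ extends to it, and identifies it with the disk of
  radius $R=(\ell(S_t)/2)^{1/\alpha}$. Integrating over this disk only,
  $$1=(\omega_j,\omega_j)\geq
    \sum_{n\geq1}\frac\pi n\,|c_n(\omega_j)|^2R^{2n}.$$
  The entries of the $k$-th column are therefore bounded by
  $\sqrt{n_k}\,R^{-n_k}$, and the determinant by
  $g!\sqrt{n_1\cdots n_g}\,R^{-N}$.
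\end{proof}

\begin{proof}[Proof of the Theorem]
  Since $\mu$ is invariant under rotations, Fubini's theorem shows that
  for $\mu$-almost every $S$, both \eqref{oseledets} and
  \eqref{recurrence} hold at $r_\theta S$ for almost every $\theta$. Take
  such an $S$, and form the function $h$.

  The denominator of $h$ never vanishes, by Lemma~\ref{periods}, and the
  quotient does not depend on the basis $(\omega_j)$. With a basis
  depending holomorphically on $t$, we see that $h$ is holomorphic on
  $\D$. With the basis of $\Omega(X)$ that defines the $n_j$, the matrix
  in the numerator is triangular with nonzero diagonal, so $h(0)\neq0$.

  Now take an orthonormal basis, with $t=e^{-2i\theta}\tanh s$ and
  $s\geq1$. By \eqref{disk}, $\ell(S_t)\geq e^{-s}\ell(a_sr_\theta S)$.
  The two lemmas give $\log|h(t)|\leq C-F_s(\theta)$, where $C$ does not
  depend on $t$ and
  $$F_s(\theta)=\log\Pi_s(r_\theta S)-\kappa s
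    +\kappa\log\ell(a_sr_\theta S).$$
  The mean value inequality for the subharmonic function $\log|h|$ on
  the circle $|t|=\tanh s$ then yields
  $$\frac1{2\pi}\int_0^{2\pi}F_s(\theta)\,d\theta\leq C-\log|h(0)|.$$
  Divide by $s$ and let $s\to\infty$. By the choice of $S$, we have
  $F_s(\theta)/s\to L^+(\mu)-\kappa$ for almost every $\theta$. Moreover
  $F_s/s\geq-2\kappa-\kappa|\log\ell(S)|$, by \eqref{lipschitz} and
  $\Pi_s\geq1$. Fatou's lemma gives $L^+(\mu)-\kappa\leq0$, and with
  \eqref{gaps},
  \[
    L^+(\mu)\leq\frac{2N}{m_1+2}\leq\frac{2g^2}{m_1+2}.\qedhere
  \]
\end{proof}

\begin{remark}
  The bound is attained in $\Stratum{n,-1^n}$, by the result of
  \cite{CM} quoted above. The proof also applies when $q$ is the square
  of an Abelian differential, and then the bound is attained in every
  genus $g\geq2$: the hyperelliptic component of $\mathcal H(2g-2)$ has
  $m_1=4g-4$ and sum of exponents $g^2/(2g-1)$, see \cite{EKZ}. If $P$ is
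  not a Weierstrass point for a set of surfaces of positive measure, we
  may take $N=g(g+1)/2$. This recovers the bound $g(g+1)/(m_1+2)$ noted
  in \cite{Fou}.
\end{remark}

\begin{remark}
  The numerator of $h$ is a variant of the classical Wronskian, which
  explains the link with the algebraic approach. Let $f$ be a stable
  model of the family over a Teichm\"uller curve, with the singularities
  marked. Let $\psi$ be the cotangent line along the zero, and let the
  $n_j$ be the gaps on the generic fibre. The same determinant defines a
  nonzero map $\det f_*\omega_f\to\psi^{\otimes N}$, so
  $\deg f_*\omega_f\leq N\deg\psi$. If one grants the formulas
  $L^+=2\deg f_*\omega_f/\chi$ and $\deg\psi=\chi/(m_1+2)$ of \cite{K},
  \cite{Forni} and \cite{CM}, where $-\chi$ is the Euler characteristic
  of the open base curve, this again gives $L^+\leq2N/(m_1+2)$. The proof
  above does not rely on this remark.
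\end{remark}

It remains to deduce the Corollary. By \cite{EM} and \cite{EMM}, applied
to orientation double covers, an orbit closure $\mathcal N$ is the
support of an ergodic $\SL(2,\R)$-invariant affine probability measure
$\nu_{\mathcal N}$. By definition
$L^+(\mathcal N)=L^+(\nu_{\mathcal N})$, and the Theorem applies to
$\nu_{\mathcal N}$.

\end{document}
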